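\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}
\newcommand\M{{\mathrm M}_\theta}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pa{\partial}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\vh{{\mathbf h}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact smoothing rates]{Exact smoothing rates for the homogeneous Boltzmann equation with measure initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the spatially homogeneous Boltzmann equation with an angular singularity of order $2s$ are known to become smooth at once, unless the initial datum is a single Dirac mass. We determine how fast this happens. We prove optimal bounds for all derivatives as $t\to0$, identify the leading term as an explicit superposition of stable laws, and compute the exact asymptotics of the Sobolev norms for data with an atom. The smoothing length is $t^{1/2s}$ if the datum is not carried by a straight line. If it is carried by a line, the length along the line is $(t^2\log(1/t))^{1/2s}$. The results cover Maxwellian molecules, including infinite energy solutions, and hard potentials with finite moments. In the first case they also cover moderately soft potentials.
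\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This paper is concerned with the Cauchy problem for the spatially homogeneous Boltzmann equation
\begin{equation}\label{bol}
\pa_tf(t,v)=Q(f,f)(t,v),\qquad f(0,\cdot)=F_0,
\end{equation}
where $v\in\RR^3$ and $F_0$ is a probability measure. The collision operator is
\begin{gather*}
Q(f,f)(v)=\int_{\RR^3}\int_{\Sp^2}\Phi(z)\,b(\cos\theta)\{f(v'_*)f(v')-f(v_*)f(v)\}\,d\sigma dv_*,\\
z=v-v_*,\quad v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\quad v'_*=\frac{v+v_*}2-\frac{|z|}2\sigma,\quad \cos\theta=\frac z{|z|}\cdot\sigma .
\end{gather*}
We take $b\ge0$ supported in $0<\theta\le\pi/2$ and integrable away from $\theta=0$, and we assume that
\begin{equation}\label{kernel}
\lim_{\theta\to0}b(\cos\theta)\theta^{2+2s}=K>0,\qquad \Phi(z)=|z|^\gamma,\qquad \max\{-1,-2s\}<\gamma\le2,
\end{equation}
with $0<s<1$. The case $\gamma=0$, where $\Phi\equiv1$, is that of Maxwellian molecule type. We write $\nu=2s$.

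A Dirac mass is a stationary solution. Villani conjectured that every other datum is regularized. For $\gamma=0$, Morimoto and Yang \cite{MY} proved that $f(t)\in H^\infty$ for small $t>0$, and for all $t>0$ if the energy is finite. Their main difficulty was a datum carried by a straight line, for which they introduced a coercivity estimate with the time degenerate symbol $t\la\xi\ra^{2s}$. Morimoto, Wang and Yang then reached all positive times for infinite energy solutions \cite{MWY1}. In \cite{MWY2} they constructed smooth solutions for $\gamma\ne0$ in the range \eqref{kernel}, following Fournier's proof that the entropy becomes finite \cite{F}. Tu and Wang \cite{TW} have treated Debye--Yukawa kernels. For $\gamma=0$ and data of finite entropy, Gevrey smoothing is due to Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV}.

These works do not identify the size of $f(t)$ as $t\to0$. The bound $\|f(t)\|_{L^\infty}\lesssim t^{-3/2s}$ of the fractional heat equation is known for smooth solutions under an entropy bound \cite{S}, or under a condition that excludes concentration near lines \cite{FRW}. We shall see that it is false for two Dirac masses. Our purpose is to find the true rates and the leading term of the solution.

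We first fix the notion of solution. Put $d\beta=2\pi b(\cos\theta)\sin\theta\,d\theta$. Let $\M$ be the mean over the circle of vectors $\sigma$ with a given deviation angle $\theta$, and set
\[
A_\theta\vp(v,v_*)=\M[\vp(v')],\qquad \cA\vp(v,v_*)=\int\big(A_\theta\vp(v,v_*)-\vp(v)\big)\,d\beta .
\]

\begin{defi}\label{def}
A solution of \eqref{bol} is a weakly continuous family $(F_t)_{0\le t\le1}$ of probability measures with the following two properties. First, $\sup_t\int|v|^\alpha dF_t$ is finite for some $\alpha>\nu$ if $\gamma=0$, and for every $\alpha>0$ if $\gamma\ne0$. Second, for $\vp\in C^2_b(\RR^3)$,
\begin{equation}\label{weak}
\int\vp\,dF_t=\int\vp\,dF_0+\int_0^t\!\!\iint\Phi(z)\,\cA\vp(v,v_*)\,dF_\tau(v)dF_\tau(v_*)\,d\tau .
\end{equation}
\end{defi}

We write $\psi(t,\xi)=\int e^{-iv\cdot\xi}dF_t(v)$. The solutions considered in \cite{MY} were constructed in \cite{CK,M} and satisfy $|1-\psi(t,\xi)|\lesssim|\xi|^\alpha$ for some $\alpha>\nu$. This bounds all moments of order less than $\alpha$, so Definition \ref{def} includes all of them. For the existence theory when $\gamma\ne0$, see \cite{LM,MWY2}. We do not use uniqueness.

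From now on $F_0$ is not a single Dirac mass, and we distinguish two cases.
\begin{itemize}
\item[(I)] $F_0$ is not carried by a straight line.
\item[(II)] $F_0$ is carried by a straight line, and $\gamma\ge0$. We choose this line as the $v_3$-axis and write $v^\perp=(v_1,v_2,0)$.
\end{itemize}
For small $t>0$ put
\begin{gather*}
\ell=t^{1/\nu},\qquad L=\log\frac1t,\qquad
w=\begin{cases}1&\text{in case (I)},\\ (tL)^{1/\nu}&\text{in case (II)},\end{cases}\\
D_t=\operatorname{diag}(\ell,\ell,\ell w),\qquad V=\det D_t=\ell^3w .
\end{gather*}
In both cases $t/w^\nu\to0$ as $t\to0$. Next let
\[
c_0=\frac{\pi K\,\Gamma(1-s)}{s\,16^s\,\Gamma(1+s)},\qquad c_1=\frac{\pi K}{s\,4^s},\qquad \Theta(u)=\int|u-v_*|^{\gamma+\nu}dF_0(v_*),
\]
and define
\begin{align*}
P(u,\eta)&=c_0\int\Phi(u-v_*)\,|\eta\times(u-v_*)|^\nu dF_0(v_*)&&\text{in case (I)},\\
P(u,\eta)&=c_0\Theta(u)|\eta^\perp|^\nu+\frac{c_0c_1}2|\eta_3|^\nu\int\Phi(u-v_*)\Theta(v_*)\,dF_0(v_*)&&\text{in case (II)}.
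\end{align*}
Let $S_u$ be the symmetric $\nu$-stable probability density with Fourier transform $e^{-P(u,\cdot)}$. The leading term of the solution will be
\begin{equation}\label{profile}
g(t,v)=\frac1V\int S_u\big(D_t^{-1}(v-u)\big)\,dF_0(u).
\end{equation}

Our main result is the following.

\begin{theo}\label{main}
Assume \eqref{kernel}, and let $F_t$ be any solution whose datum satisfies {\rm(I)} or {\rm(II)}. Then $F_t$ has a density $f(t)\in H^\infty(\RR^3)$ for small $t>0$. For every integer $k\ge0$ and every $1<p<\infty$, as $t\to0$,
\begin{equation}\label{rates}
\|\nabla^kf(t)\|_{L^p}=O\big((\ell w)^{-k}V^{\frac1p-1}\big),\qquad
\|\nabla^k(f-g)(t)\|_{L^p}=o\big((\ell w)^{-k}V^{\frac1p-1}\big).
\end{equation}
If $u_j$ are the atoms of $F_0$ and $m_j$ their masses, then
\begin{equation}\label{limit}
\lim_{t\to0}\,(\ell w)^kV^{1-\frac1p}\|\pa_{3}^kf(t)\|_{L^p}=\Big(\sum_jm_j^p\,\|\pa_3^kS_{u_j}\|_{L^p}^p\Big)^{1/p}.
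\end{equation}
When $\gamma=0$ these statements also hold for $p=\infty$, with a supremum over $j$ in \eqref{limit}.
\end{theo}

Thus the bound in \eqref{rates} is attained exactly when $F_0$ has an atom. For every such datum,
\[
\|f(t)\|_{H^k}\asymp t^{-\frac{2k+3}{4s}}\ \text{ in case (I)},\qquad
\|f(t)\|_{H^k}\asymp t^{-\frac{k+1}{s}}\Big(\log\frac1t\Big)^{-\frac{2k+1}{4s}}\ \text{ in case (II)}.
\]
For true Maxwellian molecules ($\gamma=0$, $s=1/4$), the maximum of $f(t)$ is asymptotic to a constant times $t^{-6}$ for three Dirac masses in general position. For two Dirac masses it is asymptotic to a constant times $t^{-8}(\log\frac1t)^{-2}$.

For $\gamma=0$ the theorem needs no hypothesis beyond those of \cite{MY}. For $\gamma\ne0$ we assume all moments. Soft potentials with a datum on a line are not covered: there we expect the collisions inside one atom to change the scale $w$.

For $\gamma=0$ we also obtain a pointwise bound.

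\begin{theo}\label{fourier}
Let $\gamma=0$ and $\mu=\min\{\nu,1\}$. If $F_0$ is not a single Dirac mass, there are $\delta,t_0>0$ such that
\[
|\psi(t,\xi)|\le\exp\big(1-\delta|D_t\xi|^\mu-\delta\,t\,w^\nu|\xi|^\nu\big),\qquad 0<t\le t_0,\ \xi\in\RR^3 .
\]
\end{theo}

In case (II) the coefficient $tw^\nu$ equals $t^2\log(1/t)$. When $F_0$ has an atom, \eqref{limit} shows that it cannot be replaced by a function of larger order.

The key to Theorem \ref{fourier} is the sharp form of the coercivity estimate of \cite{MY}. In case (II) it replaces the factor $t$ by $t\log(1/t)$, and it shows that there is no degeneracy transverse to the line. As usual $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, and in Fourier variables $\theta$ is the angle between $\sigma$ and $\xi$. Constants may depend on the cross section and on the solution, but not on $t$.

\begin{lemm}\label{coer}
Let $\gamma=0$. For small $t>0$ and all $\xi$,
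\[
c|D_t\xi|^\nu-Ct\le t\int\M\big[1-|\psi(t,\xi^-)|\big]d\beta\le C|D_t\xi|^\nu+C .
\]
\end{lemm}

The logarithm has a simple heuristic origin. At time $t$, a fraction of about $ty^{-\nu}$ of the particles lies at distance of order $y$ from the line, for $\ell\le y\le1$. As a collision partner, such a particle spreads the others along the line with intensity $y^\nu$. So each of the dyadic scales between $\ell$ and $1$ contributes the same amount $t$.

Two more ingredients are needed for Theorem \ref{main}.

\begin{lemm}\label{prof}
Under the assumptions of Theorem \ref{main}, for each $\eta\in\RR^3$ we have $(\psi-\hat g)(t,D_t^{-1}\eta)\to0$ as $t\to0$.
\end{lemm}

\begin{prop}\label{nonmax}
Under the assumptions of Theorem \ref{main}, let $\gamma\ne0$. Then $F_t$ has a density $f(t)\in\cS(\RR^3)$ for small $t>0$, and for $k\ge0$ and $1\le q<\infty$,
\begin{equation}\label{three}
\|f(t)\|_{L^q}\lesssim V^{\frac1q-1},\qquad \|\nabla^kf(t)\|_{L^2}\lesssim(\ell w)^{-k}V^{-\frac12},\qquad V\|(f-g)(t)\|^2_{L^2}\to0 .
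\end{equation}
\end{prop}

Taking these three statements for granted, we prove the theorems.

\begin{proof}[Proof of Theorem \ref{fourier}]
We use a maximum principle with the weight $e^E$, where
\[
E=E_1+E_2,\qquad E_1=\delta\la D_t\xi\ra^\mu,\qquad E_2=\delta\la\ell w\xi\ra^\nu .
\]
Subadditive exponents have been used for this equation in \cite{DFT,BHRV}. Superscripts $\pm$ denote values at $\xi^\pm$. Since $\xi=\xi^++\xi^-$ and $|\xi|^2=|\xi^+|^2+|\xi^-|^2$, we have $E\le E^++E^-$.

At $t=0$ we have $E=2\delta<1$. Fix $R$, and suppose that $\max_{|\xi|\le R}|\psi|e^E$ reaches the value $e$ for the first time at some $t\in(0,t_0]$, at a point $\xi$. Then $E\ge1$ at this point. For small $\delta$ it follows that $X=|D_t\xi|\ge1$, and that
\[
t\pa_tE\lesssim E\lesssim\delta X^\nu .
\]
By the Bobylev formula \eqref{bob}, $\pa_t\psi=\int\M[\psi^+\psi^--\psi]\,d\beta$. At our point $\pa_t(|\psi|e^E)\ge0$ and $|\psi^+|\le|\psi|e^{E-E^+}$. Hence
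\begin{equation}\label{touch}
0\le\pa_tE+\int\M\big[|\psi^-|e^{E-E^+}-1\big]d\beta .
\end{equation}

We split the integral at $\theta_1=1/(\ell|\xi|)$. For $\theta>\theta_1$ we use $|\psi^-|e^{E-E^+}\le|\psi^-|e^{E^-}\le e$. The integrand is then at most $e-(1-|\psi^-|)$.

For $\theta\le\theta_1$ we write the integrand as
\[
-(1-|\psi^-|)e^{E-E^+}+(e^{E-E^+}-1).
\]
We have $|D_t\xi^-|\le\theta/\theta_1$ and $\M[\xi^-]=\xi\sin^2(\theta/2)$. The first and second derivatives of $\la\cdot\ra^\mu$ are bounded. Therefore
\begin{gather*}
|E_1-E_1^+|\lesssim\theta/\theta_1,\qquad \M[E_1-E_1^+]\lesssim\theta^2E+(\theta/\theta_1)^2,\\
0\le E_2-E_2^+\lesssim\theta^2E_2\lesssim\theta^2(1+\theta_1^{-\nu})\lesssim1 .
\end{gather*}
It follows that $e^{E-E^+}\gtrsim1$ and $\M[e^{E-E^+}-1]\lesssim\theta^2E+(\theta/\theta_1)^2$.

Now multiply \eqref{touch} by $t$, and use \eqref{ang} and Lemma \ref{coer}. Since $t\theta_1^{-\nu}=t^2|\xi|^\nu\le X^\nu t/w^\nu$, we get
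\[
0\le\big(C\delta-c+Ct+Ct/w^\nu\big)X^\nu ,
\]
with constants independent of $\delta$ and $R$. This is false when $\delta$ and $t_0$ are small. So $|\psi|e^E\le e$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\gamma=0$, the two bounds in \eqref{three} follow from Theorem \ref{fourier}. Moreover $P(u,\eta)\gtrsim|\eta|^\nu$ by Lemma \ref{stable}. Lemma \ref{prof} and dominated convergence then give
\[
\int\la\eta\ra^k\,|(\psi-\hat g)(t,D_t^{-1}\eta)|\,d\eta\to0\quad\text{for every }k .
\]
This proves the third statement of \eqref{three}, and the second statement of \eqref{rates} for $p=\infty$. In view of Proposition \ref{nonmax}, \eqref{three} now holds for every $\gamma$.

By Lemma \ref{stable}, $g$ satisfies the first bound in \eqref{rates}. Put
\[
Y(k,p)=(\ell w)^kV^{1-1/p}\|\nabla^k(f-g)\|_{L^p}.
\]
Then $Y(N,2)$ and $Y(0,q)$ are bounded for all $N$ and $1\le q<\infty$, and $Y(0,2)\to0$. H\"older's inequality gives $Y(0,q)\to0$ for $1<q<\infty$. Given $k$ and $p$, take $N$ so large that the relation $\frac1p=\frac k{2N}+(1-\frac kN)\frac1q$ defines some $q\in(1,\infty)$. The Gagliardo--Nirenberg inequality gives
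\[
Y(k,p)\lesssim Y(N,2)^{k/N}\,Y(0,q)^{1-k/N}\to0 .
\]
This proves \eqref{rates}. Finally, \eqref{limit} holds for $g$ by Lemma \ref{stable}, and hence for $f$.
\end{proof}

The remaining sections are arranged as follows. Section \ref{s2} measures how fast the solution leaves a line and proves Lemma \ref{coer}. Section \ref{s3} proves Lemma \ref{prof}, and Section \ref{s4} proves Proposition \ref{nonmax}. The Appendix collects elementary facts on the collision operator and on the function $g$.

\section{Sharp degenerate coercivity estimate}\label{s2}

The following lower bound is used for all values of $\gamma$.

\begin{lemm}\label{lines}
There are $d>0$ and finitely many balls $B_i=B(x_i,d)$, with $F_t(B_i)\gtrsim1$ for small $t$, that have the following property. For $a\in\RR^3$, let $\Omega_a$ be the union of those $B_i$ whose distance to $a$ is at least $d$, and put
\[
J_{t,a}(\xi)=\int_{\Omega_a}|\xi\times(a-v_*)|^\nu dF_t(v_*).
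\]
Then, for small $t$, all $a,\xi\in\RR^3$ and all unit vectors $e$,
\begin{equation}\label{J}
J_{t,a}(\xi)\gtrsim w^\nu|\xi|^\nu,\qquad |\xi\times e|^\nu\lesssim J_{t,a}(\xi)+|\xi|^\nu J_{t,a}(e).
\end{equation}
\end{lemm}

The centres $x_i$ will belong to the support of $F_0$. By weak continuity, $F_t(B(x_i,d/2))\gtrsim1$ for small $t$. The set $\Omega_a$ will never be empty, so the second inequality in \eqref{J} follows by integrating
\[
|\xi\times e|\,|z|\le|\xi\times z|+|\xi|\,|e\times z| .
\]
For the first one, note that when $|\xi|=1$ the number $|\xi\times(a-v_*)|$ is the distance from $v_*$ to the line $a+\RR\xi$.

\subsection{Datum not carried by a straight line}

Choose three points $x_1,x_2,x_3$ of the support that are not collinear. For small $d$, every line is at distance at least $2d$ from some $x_i$. If the line passes through $a$, the corresponding ball $B_i$ lies in $\Omega_a$. Hence $J_{t,a}(\xi)\ge d^\nu F_t(B_i)|\xi|^\nu$. This proves Lemma \ref{lines} in case (I), including for $t=0$.

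\subsection{Datum carried by a straight line}

Here $\gamma\ge0$. Apply \eqref{weak} and \eqref{rho} to a cutoff function of $v^\perp/\rho$. This gives
\begin{equation}\label{conc}
F_\tau(\{|v^\perp|>\rho\})\lesssim\tau\rho^{-\nu},\qquad 0<\rho\le1 .
\end{equation}

In \cite{MY} the motion away from the line is detected through $\pa_t|\psi|^2$ at frequencies of order one. We follow instead the moment of the critical order $\nu$, which sees all scales. Fix a small $t$ and a line $a+\RR\omega$, $|\omega|=1$, that meets a fixed bounded set. Write $\vh=v'-v$, and put
\[
y(v)=\big(\ell^2+|\omega\times(v-a)|^2\big)^{1/2},\qquad G=y^\nu,\qquad
I(v,v_*)=\int_{|\vh|>y/2}\M\big[|\omega\times\vh|^\nu\big]d\beta .
\]
Then $0\le G-|\omega\times(v-a)|^\nu\le t$. By \eqref{ang},
\begin{equation}\label{Ibound}
0\le I\lesssim L\,|z|^\nu\log(2+|z|).
\end{equation}

Call $\vp$ admissible if $\vp\equiv1$, or $\vp\in C_c^\infty$, or $\gamma>0$ and $\vp=\la v\ra^k$. We claim that, for admissible $\vp$ and $0\le\tau_0\le t$,
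\begin{equation}\label{ident}
\int\vp G\,dF_t-\int\vp G\,dF_{\tau_0}=\int_{\tau_0}^t\!\iint\vp(v)\,\Phi\,I\,dF_\tau dF_\tau\,d\tau+O(t),
\end{equation}
uniformly with respect to the line.

To see this, note that $|\nabla^jG|\lesssim y^{\nu-j}$ for $j\le2$, and that $y$ is $1$-Lipschitz. If $|\vh|\le y/2$, then \eqref{taylor} gives
\[
|A_\theta G-G|\lesssim\theta^2\big(y^\nu+y^{\nu-2}|z|^2\big).
\]
For every $\vh$, inequality \eqref{power} in $\RR^4$ gives
\[
\big|G(v')-G(v)-|\omega\times\vh|^\nu\big|\lesssim(y|\vh|)^{s}.
\]
Use the first bound for $|\vh|\le y/2$ and the second for $|\vh|>y/2$. By \eqref{ang},
\[
|\cA G-I|\lesssim|z|^\nu+y^\nu .
\]
If $\vp=\la v\ra^k$, the product rule \eqref{prod} shows that $\cA(\vp G)-\vp I$ is bounded by a polynomial in $|v|$ and $|v_*|$, because $\int\theta^{1+s}d\beta<\infty$. If $\vp\in C_c^\infty$ and $v$ is within distance $1$ of the support, the same rule gives the bound $C\la z\ra^\nu\log(2+|z|)$. For all other $v$, only jumps with $|\vh|\ge1$ contribute, and the bound is $C|z|^\nu$. In each case the error, multiplied by $\Phi$, has a bounded integral. The use of an unbounded test function in \eqref{weak} is justified by truncation and the moment assumption. This proves \eqref{ident}.

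\begin{proof}[Proof of Lemma \ref{lines} in case {\rm(II)}]
Take $x_1\ne x_2$ in the support of $F_0$, and let $d=|x_1-x_2|/4$. One of the two balls, say $B_1$, lies in $\Omega_a$. If the line $a+\RR\omega$ misses $B(x_1,2d)$, then $J_{t,a}(\omega)\gtrsim1$.

Otherwise take $\vp\in C_c^\infty(B_1)$ with $0\le\vp\le1$ and $\vp=1$ on $B(x_1,d/2)$. Put $H(\tau)=\int\vp G\,dF_\tau$. Since $J_{t,a}(\omega)\ge H(t)-t$, it suffices to show that $H(t)\gtrsim tL$.

We may assume $H(t)\le tL$. As $I\ge0$, \eqref{ident} gives $H(\tau)\lesssim tL$ for all $\tau\le t$. By Chebyshev's inequality, the part of $B(x_1,d/2)$ where $y>\sqrt\ell$ has $F_\tau$-measure $O(\sqrt t\,L)$. So the remaining part has measure bounded below.

Let $v$ lie in this remaining part and let $v_*\in B_2$. Then $|z|\ge2d$. The vector $\vh$ runs over a circle of radius at least $|\vh|/\sqrt2$, so $\M[|\omega\times\vh|^\nu]\gtrsim|\vh|^\nu$. Consequently
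\[
\Phi I\gtrsim\int_{\theta>C\sqrt\ell}\theta^\nu d\beta\gtrsim L .
\]
Now \eqref{ident} with $\tau_0=0$ gives $H(t)\ge ctL-Ct$.
\end{proof}

For the axis itself we can compute the limit.

\begin{lemm}\label{moment}
In case {\rm(II)}, for every admissible $\vp$,
\[
\lim_{t\to0}\frac1{tL}\int\vp(v)\,|v^\perp|^\nu dF_t(v)=c_1\int\vp\,\Theta\,dF_0 .
\]
\end{lemm}

\begin{proof}
Use \eqref{ident} with $a=0$, $\omega=e_3$ and $\tau_0=0$. Note that $G=t$ on the support of $F_0$. Fix $R>1$ and consider the set where
\[
|v^\perp|\le\ell L,\qquad |v_*^\perp|\le\ell L,\qquad R^{-1}\le|z|\le R .
\]
On this set $z/|z|$ tends uniformly to $\pm e_3$. Therefore
\[
|e_3\times\vh|=\tfrac12|z|\theta\,\big(1+O(\theta)+o(1)\big),\qquad \log(|z|/y)=\big(1+o(1)\big)L/\nu .
\]
Since $d\beta/d\theta\sim2\pi K\theta^{-1-\nu}$, we obtain
\[
\frac IL-\frac{2\pi K}{\nu2^\nu}|z|^\nu\to0
\]
uniformly on this set. The constant here equals $c_1$. By \eqref{conc}, \eqref{Ibound} and the moment assumption, the contribution of the complement to $L^{-1}\iint\vp\Phi I$ vanishes as $t\to0$ and then $R\to\infty$, uniformly in $\tau\le t$. Finally $F_\tau\to F_0$ weakly, which gives the claim.
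\end{proof}

\subsection{Proof of Lemma \ref{coer}}

Let $\lambda$ be the symbol defined in \eqref{lam}. Since $1-|\psi(t,\zeta)|^2=\iint(1-\cos\zeta\cdot z)\,dF_tdF_t$, we have
\[
\int\M\big[1-|\psi(t,\xi^-)|\big]d\beta\asymp\iint\re\lambda(\xi,z)\,dF_tdF_t .
\]
Put $W(\xi)=\iint|\xi\times z|^\nu dF_tdF_t$. We claim that $tW(\xi)\asymp|D_t\xi|^\nu$. In case (I) this follows from \eqref{J}. In case (II), Lemma \ref{moment} gives $W(e_3)\lesssim w^\nu$, which yields the upper bound. For the lower bound, take $e=e_3$ in \eqref{J} and integrate both inequalities against $dF_t(a)$.

By \eqref{sym} with $\kappa=s$,
\[
cW(\xi)-C\le\iint\re\lambda\,dF_tdF_t\lesssim W(\xi)+|\xi|^s .
\]
Since $t|\xi|^s\le1+t^2|\xi|^\nu\le1+|D_t\xi|^\nu$, the lemma follows. \qed

\section{The leading term}\label{s3}

In this section we prove Lemma \ref{prof} by freezing the coefficients of the collision operator. A comparison with a L\'evy process also underlies \cite{F}.

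Fix $\eta$, and put $\xi=D_t^{-1}\eta$ and $e_\xi(v)=e^{-i\xi\cdot v}$. We must show that
\[
\int e_\xi\,dF_t-\int e_\xi(v)\,e^{-P(v,\eta)}dF_0(v)\to0 .
\]
In case (I) put $P_1=P(\cdot,\eta)$, $P_2=0$, $\rho=1$ and $\chi_t\equiv1$. In case (II) put
\[
P_1(v)=c_0\int\Phi(z)|\eta^\perp\times z|^\nu dF_0(v_*),\qquad
P_2(v)=\frac{c_0c_1}2|\eta_3|^\nu\int\Phi(z)\Theta(v_*)\,dF_0(v_*).
\]
In that case also put $\rho=(t\sqrt L)^{1/\nu}$ and $\chi_t(v)=\chi(v^\perp/\rho)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on the unit ball. Then $\rho/w\to0$.

In both cases $P_1+P_2=P(\cdot,\eta)$ and $\chi_t=1$ on the support of $F_0$. Moreover $t\rho^{-\nu}\to0$, and $\int\chi_t\,dF_t\to1$ by \eqref{conc}.

\subsection{Convergence of the symbol}

Set $\Lambda(\tau,v)=t\int\Phi(z)\lambda(\xi,z)\,dF_\tau(v_*)$. We claim that
\begin{equation}\label{bdd}
t\iint\Phi\,|\lambda(\xi,z)|\,dF_\tau dF_\tau\lesssim1\quad\text{for }\tau\le t,
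\end{equation}
and that, for each fixed $\vartheta\in(0,1]$,
\begin{equation}\label{symconv}
\int\chi_t\,\big|\Lambda(\vartheta t,\cdot)-P_1-2\vartheta P_2\big|\,dF_{\vartheta t}\to0 .
\end{equation}

First, $t\iint\Phi|\xi\times z|^\nu dF_\tau dF_\tau$ is bounded. In case (II) this uses Lemma \ref{moment}. Next let $\kappa=\max\{s,-\gamma\}$. Then $t|\xi|^\kappa$ is $O(t^{1-\kappa/\nu})$ in case (I) and $O(L^{-1/2})$ in case (II), so it tends to $0$. Thus \eqref{sym} proves \eqref{bdd}. It also allows us to replace $t\lambda(\xi,z)$ by $c_0|\ell\xi\times z|^\nu$ in \eqref{symconv}.

In case (I) we have $\ell\xi=\eta$, and $\Phi(z)|\eta\times z|^\nu$ is continuous because $\gamma+\nu>0$. So \eqref{symconv} follows from the weak convergence $F_{\vartheta t}\to F_0$ and the moment assumption.

In case (II),
\[
\ell\xi\times z=\eta^\perp\times z-\frac{\eta_3}w\,e_3\times v_*+\frac{\eta_3}w\,e_3\times v .
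\]
The last term is $O(\rho/w)=o(1)$ on the support of $\chi_t$. We also have
\[
\iint\Phi\,\big(|z|\,|v_*^\perp|/w\big)^s\,dF_{\vartheta t}dF_{\vartheta t}\to0 .
\]
This is clear on the set $|v^\perp_*|\le\rho$. On its complement, which has measure $o(1)$, it follows from the Cauchy--Schwarz inequality and Lemma \ref{moment}. By \eqref{power} we may therefore replace $|\ell\xi\times z|^\nu$ by
\[
|\eta^\perp\times z|^\nu+|\eta_3|^\nu\,|v_*^\perp|^\nu/(tL).
\]
The first term produces $P_1$, as in case (I). By Lemma \ref{moment}, the measures $(tL)^{-1}|v_*^\perp|^\nu F_{\vartheta t}$ converge weakly to $\vartheta c_1\Theta F_0$, with all their moments if $\gamma>0$. So the second term produces $2\vartheta P_2$, locally uniformly in $v$ and with a bound $C\la v\ra^\gamma$. This proves \eqref{symconv}.

\subsection{The conclusion}

Given $\ve>0$, choose nonnegative $\tilde P_1,\tilde P_2\in C_c^\infty$ with $\int|P_i-\tilde P_i|\,dF_0<\ve$. The $P_i$ are continuous and $O(\la v\ra^{\gamma+\nu})$, so the same inequalities hold with $F_\tau$ for small $\tau$. Put
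\[
a(\tau,v)=\chi_t(v)\exp\big(-(1-\tau/t)\tilde P_1(v)-(1-\tau^2/t^2)\tilde P_2(v)\big),
\]
and use $ae_\xi$ as a time dependent test function. We have $t\pa_\tau a=(\tilde P_1+2\frac\tau t\tilde P_2)a$. By \eqref{prod} and the Cauchy--Schwarz inequality,
\[
|\cA(ae_\xi)+\lambda\,ae_\xi|\le|\cA a|+(2\re\lambda)^{1/2}\Big(\int\M\big[|a(v')-a(v)|^2\big]d\beta\Big)^{1/2}.
\]
By \eqref{rho} and \eqref{bdd}, the integral of the right hand side against $\Phi\,dF_\tau dF_\tau d\tau$ over $[0,t]$ is at most $C_\ve(t\rho^{-\nu})^{1/2}=o(1)$. Therefore
\begin{multline*}
\Big|\int\chi_te_\xi\,dF_t-\int e_\xi\,e^{-\tilde P_1-\tilde P_2}dF_0\Big|\\
\le\int_0^1\!\!\int\chi_t\,\big|\Lambda(\vartheta t,\cdot)-\tilde P_1-2\vartheta\tilde P_2\big|\,dF_{\vartheta t}\,d\vartheta+o(1)\le2\ve+o(1).
\end{multline*}
Letting $t\to0$ and then $\ve\to0$ proves Lemma \ref{prof}. \qed

\section{Hard and soft potentials}\label{s4}

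We now prove Proposition \ref{nonmax}. The maximum principle is not available for $\gamma\ne0$, and we use energy estimates instead. Throughout, $t$ is small, $\tau\in[t/2,t]$, and $\ell,w,V$ are evaluated at $t$. We write $\|\cdot\|$ for the $L^2$ norm, and $\kappa=\max\{s,-\gamma\}<\nu$. For real $h\in\cS$ put
\begin{gather*}
\cD(h)=\iiint\Phi(z)\,\M\big[(h(v')-h(v))^2\big]\,d\beta\,dv\,dF_\tau(v_*),\\
\cE(h)=t\cD(h)+\|\la v\ra^2h\|^2 .
\end{gather*}

\subsection{A localized coercivity estimate}

When $\gamma>0$ the degenerate direction may depend on the point. We therefore localize at the scale $\ell$.

\begin{lemm}\label{gard}
Let $n=3/(3-\nu)$. For all $y\in\RR^3$,
\begin{align}
V^{\nu/3}\,\|\la v\ra^{-1}h^2\|_{L^n}&\lesssim\cE(h),\label{g1}\\
\int\la v\ra^{-1}|h(v+\ell wy)-h(v)|^2dv&\lesssim|y|^\nu\cE(h).\label{g2}
\end{align}
In case {\rm(II)} we also have
\begin{equation}\label{g3}
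\int_{|v^\perp|\le w}\la v\ra^{-1}|h(v+D_ty)-h(v)|^2dv\lesssim|y|^\nu\cE(h).
\end{equation}
\end{lemm}

\begin{proof}
Suppose first that $h$ is supported in $B(a,\ell)$, and let $\hat h_a(\xi)=e^{ia\cdot\xi}\hat h(\xi)$. We use the identity
\[
(2\pi)^3\int\M\big[(h(v')-h(v))^2\big]dv=\int\M\Big[\big|\hat h_a(\xi^+)e^{i\xi^-\cdot(a-v_*)}-\hat h_a(\xi)\big|^2\Big]d\xi
\]
from \cite{ADVW}. It follows by expanding both squares and applying \eqref{bob} and \eqref{change}. The triangle inequality then gives
\begin{equation}\label{tri}
\int\re\lambda(\xi,a-v_*)|\hat h|^2d\xi\lesssim\iint\M\big[(h(v')-h(v))^2\big]d\beta\,dv+\mathcal R,
\end{equation}
where $\mathcal R=\iint\M[|\hat h_a(\xi^+)-\hat h_a(\xi)|^2]\,d\beta\,d\xi$.

To estimate $\mathcal R$, treat the two terms separately when $\theta>1/(\ell|\xi|)$. For smaller $\theta$ use
\[
|\hat h_a(\xi^+)-\hat h_a(\xi)|^2\le|\xi|^2\theta\int_0^\theta|\nabla\hat h_a(\xi^+(\theta'))|^2d\theta',
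\]
where the azimuthal angle is kept fixed. By \eqref{ang} and \eqref{change},
\[
\mathcal R\lesssim t\|h\|_{\dot H^s}^2+t\|\ell^{-1}(v-a)h\|^2_{\dot H^s}\lesssim t\|h\|^2_{\dot H^s}+\|h\|^2 .
\]

If $v_*\in\Omega_a$ and $v$ or $v'$ lies in $B(a,\ell)$, then $d/2\le|z|\lesssim\la a\ra$. So $\Phi(z)\gtrsim\la a\ra^{-1}$ there. Integrate \eqref{tri} over $\Omega_a$ against $F_\tau$ and use \eqref{sym}. The term $t\|h\|_{\dot H^s}^2$ is absorbed by \eqref{J}, because $t/w^\nu\to0$. We obtain
\[
\int J_{\tau,a}(\xi)|\hat h|^2d\xi\lesssim\la a\ra\cD(h)+\|h\|^2 .
\]

For general $h$, let $\chi_a(v)=\ell^{-3/2}\chi((v-a)/\ell)$, with a real $\chi\in C_c^\infty(B(0,1))$ and $\|\chi\|=1$. Then $\int\chi_a^2\,da=1$ and
\begin{equation}\label{ims}
\int|\chi_a(v+x)-\chi_a(v)|^2da\lesssim\min\{1,|x|^2/\ell^2\}.
\end{equation}
By \eqref{ang} this implies $t\int\cD(\chi_ah)\,da\lesssim\cE(h)$. Hence
\begin{equation}\label{loc}
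\int\la a\ra^{-1}\int tJ_{\tau,a}(\xi)\,|\widehat{\chi_ah}(\xi)|^2d\xi\,da\lesssim\cE(h).
\end{equation}

In \eqref{J}, choose $e$ to minimize $J_{\tau,a}$ on the unit sphere. This shows that $tJ_{\tau,a}(\xi)\gtrsim|D^a\xi|^\nu$, where $D^a$ is a rotated copy of $D_t$. In case (II), if $|a^\perp|\le2w$, Lemma \ref{moment} gives $J_{\tau,a}(e_3)\lesssim w^\nu$. For such $a$ we may take $D^a=D_t$.

After a linear change of variables, the Sobolev inequality reads
\[
V^{\nu/3}\|(\chi_ah)^2\|_{L^n}\lesssim\int|D^a\xi|^\nu|\widehat{\chi_ah}|^2d\xi .
\]
Minkowski's inequality and \eqref{loc} give \eqref{g1}.

Finally let $x=\ell wy$ for \eqref{g2}, and $x=D_ty$ for \eqref{g3}. Write
\[
\chi_a(v)\big(h(v+x)-h(v)\big)=(\chi_ah)(v+x)-(\chi_ah)(v)-h(v+x)\big(\chi_a(v+x)-\chi_a(v)\big).
\]
Square this, multiply by $\la v\ra^{-1}$, and integrate over the relevant $v$ and over $|a-v|\le\ell$. For these $a$ we have $|e^{ix\cdot\xi}-1|^2\lesssim|y|^\nu|D^a\xi|^\nu$. So \eqref{loc} and \eqref{ims} give both claims.
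\end{proof}

\subsection{A commutator estimate}

Let $\Delta_r$ be a Littlewood--Paley multiplier with a real radial symbol supported in $r/2\le|\xi|\le2r$, such that $\sum_j\Delta_{2^jr}=1$ for $\xi\neq0$. Commutator estimates of the following kind are used in \cite{AMUXY,MWY2}. Here it matters that the order $\kappa$ equals $\nu/2$ for hard potentials, and that the constant depends only on moments.

\begin{lemm}\label{comm}
For $r\ge1$ the function $h=\Delta_rF_\tau$ satisfies
\[
\frac d{d\tau}\|h\|^2+\cD(h)\lesssim r^\kappa\,\Sigma_r^2,\qquad
\Sigma_r=\sum_{j\ge-3}2^{-j(\frac52+\gamma)}\|\la v\ra^3\Delta_{2^jr}F_\tau\| .
\]
\end{lemm}

\begin{proof}
Write $F=F_\tau$ and $\Delta=\Delta_r$, and let $(\cdot,\cdot)$ be the pairing in $v$. By \eqref{weak},
\[
\frac12\frac d{d\tau}\|h\|^2=\int(\Phi F,\cA\Delta h)\,dF(v_*).
\]
On the other hand, \eqref{cancel} gives
\[
2\int(\Phi h,\cA h)\,dF(v_*)=-\cD(h)+C_\gamma\iint\Phi h^2\,dv\,dF(v_*).
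\]
The last term is $O(r^\kappa\|\la v\ra h\|^2)$. For $\gamma<0$ this uses Bernstein's inequality on $|z|\le1/r$. It remains to estimate the integral of $(\Phi F,\cA\Delta h)-(\Phi h,\cA h)$ against $dF(v_*)$.

Let $\phi_r=r^3\phi(r\,\cdot)$, where $\hat\phi$ is real, smooth and radial, equals $1$ near $0$, and is supported in $|\xi|\le1/16$. Split $\Phi=\Phi_1+\Phi_2$ with $\Phi_1=\phi_r*\Phi$.

\emph{The part $\Phi_1$.} We have $|\nabla^j\Phi_1(z)|\lesssim r^{j-\gamma}\la rz\ra^{\gamma-j}$ for $j=0,1$. Fix $v_*$. By \eqref{bob}, the spectrum of $\Phi_1\cA\Delta h$ lies in $r/4\le|\xi|\le3r$. So $F$ may be replaced by $\tilde F=\sum_{|j|\le3}\Delta_{2^jr}F$, and
\begin{equation}\label{split}
(\Phi_1F,\cA\Delta h)-(\Phi_1h,\cA h)=(\Phi_1\tilde F,[\cA,\Delta]h)+([\Delta,\Phi_1]\tilde F,\cA h).
\end{equation}
Again by \eqref{bob}, $A_\theta\Delta_r=\Delta_{r\cos(\theta/2)}A_\theta$. The operator $A_\theta$ is bounded on $L^2$ by \eqref{change}. Thus $\|[A_\theta,\Delta]\|\lesssim\theta^2$, and $\|[\cA,\Delta]h\|\lesssim\|h\|$.

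Next we check that
\[
\|\la rz\ra^{-\nu}\cA h\|\lesssim\|h\| .
\]
For $\theta\le1/(r|z|)$ use \eqref{taylor} and \eqref{ang}, together with the fact that $r^{-j}\sup_{B(v,1/r)}|\nabla^jh|$ has $L^2$ norm $O(\|h\|)$. The remaining angles have $\beta$-measure $O(\la rz\ra^\nu)$, and there we use the Cauchy--Schwarz inequality and \eqref{change}.

The bound on $\nabla\Phi_1$ gives
\[
|[\Delta,\Phi_1]\tilde F|\lesssim r^{-\gamma}\la rz\ra^{\gamma-1}\,\big(r^3\la r\,\cdot\ra^{-7}*|\tilde F|\big).
\]
Since $\nu-1\le s$, both $|\Phi_1|$ and $r^{-\gamma}\la rz\ra^{\gamma+\nu-1}$ are $O(r^\kappa\la z\ra^3)$. Therefore \eqref{split} is $O(r^\kappa\la v_*\ra^3\Sigma_r\|h\|)$, which suffices.

\emph{The part $\Phi_2$.} For $|\xi|\le2r$ let $\cK_\xi(z)=\Phi_2(z)\lambda(\xi,z)$. In the variable $x=rz$, the function $r^\gamma\Phi_2$ is the sum of a Schwartz function and a smooth truncation of $|x|^\gamma$. The function $\lambda(\xi,z)=\lambda(\xi/r,x)$ is smooth in $x$, has derivatives of polynomial growth, and vanishes at $x=0$. Hence
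\[
|\hat\cK_\xi(\zeta)|\lesssim r^{-3-\gamma}\la\zeta/r\ra^{-4-\gamma},
\]
which is integrable because $\gamma>-1$. For a finite measure $U$,
\[
\int(\Phi_2U,\cA e_\xi)\,dF(v_*)=-(2\pi)^{-3}\int\hat\cK_\xi(\zeta)\,\hat U(\xi-\zeta)\,\hat F(\zeta)\,d\zeta .
\]
Take $U=F$ and $r/2\le|\xi|\le2r$. One of $|\zeta|$ and $|\xi-\zeta|$ is at least $r/4$, and $|\hat F|\le1$. So the right hand side is bounded by
\[
Cr^{-3-\gamma}\int_{|\zeta|\ge r/4}\la\zeta/r\ra^{-4-\gamma}|\hat F(\zeta)|\,d\zeta\lesssim r^{-\frac32-\gamma}\,\Sigma_r .
\]
For $U=h$ the same bound follows from $\|\hat h\|_{L^1}\lesssim r^{3/2}\|h\|$. Superposing the $e_\xi$ to form $\Delta h$ or $h$ costs a factor $r^{3/2}\|h\|$. Both terms containing $\Phi_2$ are thus $O(r^{-\gamma}\Sigma_r^2)$.
\end{proof}

\begin{lemm}\label{boot}
Write $X=\ell wr$, and let $m\ge-3/2$ and $M>0$. Suppose that, for every $k$,
\[
\|\la v\ra^k\Delta_rF_\tau\|\le C_kMX^{-m}\qquad(X\ge1,\ t/2\le\tau\le t).
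\]
Then the same holds for $3t/4\le\tau\le t$ with any exponent in place of $m$. The new constants do not depend on $t$ or $M$.
\end{lemm}

\begin{proof}
Let $\ve=(\nu-\kappa)/2$. It suffices to raise $m$ by $\ve/4$ while shortening the time interval by an arbitrarily small fixed fraction of $t$. We may assume $X\ge8$, and then $\Sigma_r\lesssim MX^{-m}$.

We have $t(\ell w)^{-\kappa}\le1$. Indeed, this quantity equals $t^{1-\kappa/\nu}$ in case (I) and $L^{-1/2}$ in case (II). So $tr^\kappa\le X^\kappa$.

Let $h=\Delta_rF_\tau$. Since $\phi_r*h=0$, we can write $h(v)=\int\phi_r(x)(h(v)-h(v-x))\,dx$. Then \eqref{g2} gives
\[
X^\nu\|\la v\ra^{-1/2}h\|^2\lesssim\cE(h).
\]
On the set $\la v\ra>X^\ve$ we use the hypothesis with a large $k$. This gives $X^{\nu-\ve}\|h\|^2\lesssim t\cD(h)+M^2X^{-2m}$. By Lemma \ref{comm},
\[
t\frac d{d\tau}\|h\|^2+cX^{\nu-\ve}\|h\|^2\lesssim M^2X^{\kappa-2m}.
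\]
Hence $\|h\|\lesssim MX^{-m-\ve/2}$ on the shorter interval. We conclude with the inequality $\|\la v\ra^kh\|^2\le\|h\|\,\|\la v\ra^{2k}h\|$.
\end{proof}

\subsection{Proof of Proposition \ref{nonmax}}

\emph{Step 1: smoothness.} The moment bounds give $\|\la v\ra^k\Delta_rF_\tau\|\lesssim r^{3/2}$. Apply Lemma \ref{boot} with $m=-3/2$ and $M=(\ell w)^{-3/2}$. It shows that $F_t$ has a density $f(t)$ which is locally bounded, and hence continuous, with values in $\cS$ for small $t>0$.

\emph{Step 2: the $L^q$ bounds.} We follow Nash's method \cite{N}. Let $q\ge2$ be an even integer and $h=f^{q/2}$. For $x,y\ge0$,
\[
qx(y^{q-1}-x^{q-1})\le(q-1)(y^q-x^q)-c_q(y^{q/2}-x^{q/2})^2 .
\]
Testing the equation with $f^{q-1}$ and using \eqref{cancel}, we get
\begin{equation}\label{energy}
\frac d{d\tau}\|h\|^2+c_q\cD(h)\lesssim\iint\Phi h^2\,dv\,dF_\tau(v_*).
\end{equation}
For $\gamma>0$ the right hand side is $O(\|\la v\ra h\|^2)$. For $\gamma<0$ we are in case (I). Splitting at $|z|=\ell$ and using H\"older's inequality, we bound it by
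\[
C\ell^\gamma\big(\|h\|^2+\ell^\nu\|\la v\ra^{-1}h^2\|_{L^n}\big)\lesssim\ell^\gamma\cE(h).
\]
Since $t\ell^\gamma\to0$, in both cases
\[
t\frac d{d\tau}\|h\|^2+c\,\cE(h)\lesssim\|\la v\ra^2h\|^2 .
\]

Now put
\[
Y=\int(Vf)^q\frac{dv}V,\qquad Z=\Big(\int\big(\la v\ra^{-1}(Vf)^q\big)^n\frac{dv}V\Big)^{1/n}.
\]
All moments of $Vf$ with respect to $dv/V$ are bounded. By H\"older's inequality,
\[
Y\le\int\la v\ra^4(Vf)^q\frac{dv}V\lesssim Z^{\vartheta},\qquad\vartheta=\frac{n(q-1)}{nq-1}<1 .
\]
By \eqref{g1}, $tY'+cZ\le CZ^\vartheta$. Therefore $tY'\le C-cY^{1/\vartheta}$ on $[t/2,t]$. This forces $Y(t)\lesssim1$, whatever the value of $Y(t/2)$. The first bound in \eqref{three} follows.

\emph{Step 3: derivatives.} Interpolation between $L^3$ and the moments gives $\|\la v\ra^kf(\tau)\|\lesssim V^{-1/2}$. Lemma \ref{boot} with $m=0$ and $M=V^{-1/2}$ yields the second bound in \eqref{three}.

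\emph{Step 4: convergence.} The functions $\hat g(t,D_t^{-1}\eta)$ are dominated by $\int e^{-P(u,\eta)}dF_0(u)$, which belongs to $L^2$ by Lemma \ref{stable}. Together with Lemma \ref{prof} and Step 2, this has two consequences. First,
\begin{equation}\label{pyth}
V\|f-g\|^2=V\|f\|^2-V\|g\|^2+o(1).
\end{equation}
Second, $V\|f-g\|^2\to0$ along any sequence of times $t\to0$ for which
\begin{equation}\label{tight}
\lim_{N\to\infty}\limsup_{t\to0}\ V\int_{|D_t\xi|>N}|\psi(t,\xi)|^2d\xi=0 .
\end{equation}
In case (I), \eqref{tight} follows from Step 3, and the proof is complete.

In case (II) we have $\gamma>0$. By Lemma \ref{stable}, $V\|g\|^2$ has a limit $\Gamma_0$. In view of \eqref{pyth}, it suffices to show that $\limsup V\|f\|^2\le\Gamma_0$.

Fix $0<\ve<1/2$. By \eqref{energy} with $q=2$, there is $\tau=\tau(t)\in[(1-\ve)t,t]$ such that
\[
V\cE(f(\tau))\lesssim1/\ve,\qquad V\|f(t)\|^2\le V\|f(\tau)\|^2+O(t).
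\]
Let $R\ge2$. By \eqref{conc}, the set $U=\{|v^\perp|>w(\tau)/2\}\cup\{|v|>R/2\}$ has $F_\tau$-measure $O(L^{-1}+R^{-1})$. The $L^3$ bound gives $V\int_Uf(\tau)^2dv\lesssim F_\tau(U)^{1/2}$. Using \eqref{g3} with $\tau$ in place of $t$, we obtain, for $|y|\le1$,
\[
V\|f(\tau,\cdot+D_\tau y)-f(\tau)\|^2\lesssim R|y|^\nu/\ve+(L^{-1}+R^{-1})^{1/2}.
\]
Average this over $|y|\le1/N$. Then let $t\to0$, $N\to\infty$ and $R\to\infty$, in this order. This proves \eqref{tight} along the times $\tau(t)$. Hence $V(\tau)\|f(\tau)\|^2\to\Gamma_0$.

Since $V(t)\le(1-\ve)^{-4/\nu}V(\tau)$, we conclude that $\limsup V\|f(t)\|^2\le(1-\ve)^{-4/\nu}\Gamma_0$. As $\ve$ is arbitrary, the proof is complete. \qed

\section{Appendix}\label{ap}

\subsection{The collision operator}

We have $d\beta/d\theta\sim2\pi K\theta^{-1-\nu}$ as $\theta\to0$. So, for all $x>0$,
\begin{equation}\label{ang}
\begin{gathered}
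\int_{\theta\le x}\theta^ad\beta\lesssim x^{a-\nu}\ \ (a>\nu),\qquad
\int_{\theta>x}\theta^ad\beta\lesssim x^{a-\nu}\ \ (0\le a<\nu),\\
\int_{\theta>x}\theta^\nu d\beta\lesssim\log(2+1/x).
\end{gathered}
\end{equation}
In any Euclidean space,
\begin{equation}\label{power}
\big||x+y|^\nu-|x|^\nu-|y|^\nu\big|\lesssim(|x||y|)^s .
\end{equation}
Indeed, for $|y|\le|x|$ the left hand side is $O(|x|^{\nu-1}|y|+|y|^\nu)$.

For fixed $\theta$, the jump $\vh=v'-v$ has length $|z|\sin(\theta/2)$. It runs over a circle orthogonal to $z$, with centre $-z\sin^2(\theta/2)$ and radius $\frac12|z|\sin\theta$. Taylor's formula gives
\begin{equation}\label{taylor}
|A_\theta\vp-\vp(v)|\lesssim\theta^2|z|\,|\nabla\vp(v)|+\theta^2|z|^2\sup_{B(v,|\vh|)}|\nabla^2\vp| .
\end{equation}
Suppose that $|\nabla^j\vp|\le\rho^{-j}$ for $j\le2$, where $\rho\le1$. Then $|\cA\vp|$ is $O(|z|/\rho)$ for $|z|\le\rho$, and $O((|z|/\rho)^\nu)$ otherwise. By \eqref{kernel},
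\begin{equation}\label{rho}
\Phi\,|\cA\vp|+\Phi\int\M\big[|\vp(v')-\vp(v)|^2\big]d\beta\lesssim\rho^{-\nu}\la z\ra^{\gamma+\nu}.
\end{equation}
In particular $\Phi\cA\vp$ is continuous and uniformly integrable. So \eqref{weak} agrees with the usual symmetrized weak formulation, and both of its sides are $C^1$ in $t$. We also record the product rule
\begin{equation}\label{prod}
\cA(\vp\chi)=\vp\cA\chi+\chi\cA\vp+\int\M\big[(\vp(v')-\vp(v))(\chi(v')-\chi(v))\big]d\beta .
\end{equation}

Let $J_0$ be the Bessel function and $e_\xi(v)=e^{-i\xi\cdot v}$. Averaging over the circle gives the Bobylev formula
\begin{equation}\label{bob}
A_\theta e_\xi=e_\xi(v)\,e^{i\xi\cdot z\sin^2(\theta/2)}J_0\big(\tfrac12|\xi\times z|\sin\theta\big)=\M\big[e^{-i\xi^+\cdot v-i\xi^-\cdot v_*}\big].
\end{equation}
The second equality holds because the factor multiplying $e_\xi(v)$ is symmetric in $\xi$ and $z$. Thus
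\begin{equation}\label{lam}
\cA e_\xi=-\lambda(\xi,z)e_\xi(v),\qquad\lambda(\xi,z)=\int\M\big[1-e^{i\xi^-\cdot z}\big]d\beta .
\end{equation}
For $\kappa=\max\{s,-\gamma\}$, which lies in $[s,\min\{\nu,1\})$, and for every $\ve>0$,
\begin{equation}\label{sym}
\re\lambda\ge c|\xi\times z|^\nu-C,\qquad
\big|\lambda-c_0|\xi\times z|^\nu\big|\le\ve|\xi\times z|^\nu+C_\ve(|\xi||z|)^\kappa .
\end{equation}
The first bound follows from $1-|J_0(x)|\gtrsim\min\{1,x^2\}$. For the second, removing the exponential factor in \eqref{bob} changes $\lambda$ by at most $\int\min\{2,|\xi||z|\theta^2\}\,d\beta\lesssim(|\xi||z|)^\kappa$. What remains is $\lambda_0(|\xi\times z|)$, where $\lambda_0(x)=\int(1-J_0(\frac x2\sin\theta))\,d\beta$. We have $\lambda_0(x)\lesssim x^2$ and, by dominated convergence,
\[
\lim_{x\to\infty}x^{-\nu}\lambda_0(x)=2\pi K\int_0^\infty\big(1-J_0(u/2)\big)u^{-1-\nu}du=c_0 .
\]

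If $\xi$ is uniformly distributed on a sphere of radius $R$ about the origin, then $\xi^+$ is uniformly distributed on the sphere of radius $R\cos(\theta/2)$. Hence, for any weight $m$,
\begin{equation}\label{change}
\int m(|\xi|)\,\M[\vp(\xi^+)]\,d\xi=\frac1{\cos^3(\theta/2)}\int m\Big(\frac{|\xi|}{\cos(\theta/2)}\Big)\vp(\xi)\,d\xi .
\end{equation}
The same formula applies to the map $v-v_*\mapsto v'-v_*$. It gives the cancellation lemma of \cite{ADVW}:
\begin{equation}\label{cancel}
\int\Phi\,\cA\vp\,dv=C_\gamma\int\Phi\,\vp\,dv,\qquad C_\gamma=\int\big(\cos^{-3-\gamma}(\theta/2)-1\big)d\beta<\infty .
\end{equation}

\subsection{The function $g$}

\begin{lemm}\label{stable}
We have $P(u,\eta)\gtrsim\la u\ra^{\min\{\gamma,0\}}|\eta|^\nu$. For all $k\ge0$ and $1<p\le\infty$, the first bound in \eqref{rates} and the limit \eqref{limit} hold with $g$ in place of $f$.
\end{lemm}

\begin{proof}
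In case (I) the lower bound follows from \eqref{J} at $t=0$. In case (II) it holds because $F_0$ charges two disjoint balls at positive distance from each other.

The lower bound controls $\|S_u\|_{H^N}$ for every $N$, and $\|S_u\|_{L^1}=1$. By interpolation, $\|\nabla^kS_u\|_{L^p}$ is bounded in $u$ if $\gamma\ge0$, and grows at most polynomially if $\gamma<0$. Put
\[
G_t(x)=Vg(t,D_tx)=\int S_u(x-D_t^{-1}u)\,dF_0(u).
\]
Minkowski's inequality bounds $\|\nabla^kG_t\|_{L^p}$ uniformly in $t$. Scaling back gives the first bound in \eqref{rates}.

For the limit, note that $\|\pa_3^kG_t\|_{L^p}=(\ell w)^kV^{1-1/p}\|\pa_3^kg\|_{L^p}$. Also $|D_t^{-1}(u-\tilde u)|\to\infty$ whenever $u\ne\tilde u$. So the $H^N$ scalar product of the corresponding translates of $S_u$ and $S_{\tilde u}$ tends to $0$. By dominated convergence, the contribution to $G_t$ of the nonatomic part of $F_0$ tends to $0$ in every $H^N$. By interpolation it tends to $0$ in $W^{k,p}$.

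The atomic part is $\sum_jm_jS_{u_j}(\cdot-D_t^{-1}u_j)$. This series converges absolutely in $W^{k,p}$, uniformly in $t$, and its terms are translates that move infinitely far apart. This gives \eqref{limit}.
\end{proof}

\end{document}
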